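\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[The Cauchy problem for the Waldmann--Snider equation]
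{The Cauchy problem for the Waldmann--Snider equation:\\
Global solutions and relaxation for gas mixtures with quantum internal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Boltzmann equation that quantum scattering theory gives for a mixture of monatomic and polyatomic gases is the Waldmann--Snider equation, whose unknown is a density matrix on the degenerate internal levels. We prove that the space inhomogeneous equation on the torus has a global solution for every initial datum with finite mass, energy and von Neumann entropy. There may be infinitely many levels, of unbounded degeneracy. The scattering matrix is required to be unitary with a subquadratic forward amplitude, and no micro-reversibility is assumed. The solution is unique and stable as long as one macroscopic moment stays bounded.

For rotation invariant, non-degenerate scattering we also determine all equilibria. They are Maxwellians multiplied by a constant internal state whose tensor square commutes with the scattering matrix. Every solution approaches the set of uniform equilibria in trace norm. The existence and uniqueness theorems cover the discrete and the continuous internal energy models as special cases.
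\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Waldmann--Snider equation; Matrix valued Boltzmann equation; Polyatomic gas mixtures; Renormalized solutions; Trend to equilibrium.

\smallskip
\noindent\textbf{AMS subject classifications.} 35Q20, 76P05, 82C40, 82C10.

\section{Introduction}

This paper develops a large data theory for the kinetic equation of Waldmann \cite{Wal} and Snider \cite{Sni}, which describes a dilute mixture of monatomic and polyatomic gases. The energy levels of a molecule are degenerate: a rotational level of angular momentum $j$ contains $2j+1$ states. Collisions create coherences between these states. The distribution function of a level is therefore a positive matrix, and the collision operator is built from scattering amplitudes rather than from cross sections. This equation is the basis of the physical theory of transport in polyatomic gases \cite{MBKK}.

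Mathematical work on polyatomic gases has dealt with scalar models, in which the coherences are discarded. The internal energy is then discrete \cite{WCU} or continuous \cite{BDLP}, and the two cases are unified in \cite{BBG}. Alonso, Gamba and Pavi\'c-\v{C}oli\'c \cite{AGP}, whose paper is our starting point, solved the space homogeneous Cauchy problem for monatomic and polyatomic mixtures with continuous internal energy and hard potentials. Their proof uses the Borgnakke--Larsen form of the collisions. For the space inhomogeneous version of that model, Luo and Nie \cite{LN} recently constructed renormalized solutions in the sense of DiPerna and Lions \cite{DL}. Both papers assume micro-reversibility. That property generally fails once the orientation of the molecules is taken into account \cite{CL}.

Matrix valued collision operators have been analysed for fermions, where the exclusion principle bounds the unknown. Lukkarinen, Mei and Spohn \cite{LMS} treated the homogeneous Hubbard--Boltzmann equation, and Arkeryd \cite{Ark2} obtained bounded weak solutions for a spin polarized Fermi gas. The $H$-theorem and additional conservation laws for weakly coupled fermions are discussed in \cite{FKMS}. The Waldmann--Snider equation has no such bound. We know of no large data existence theorem for it, even in the space homogeneous case.

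We prove four results.
\begin{enumerate}[(a)]
\item Global solutions exist on the torus for all data with finite mass, energy and entropy (Theorem \ref{thm:exist}). Apart from the conservation laws, we use only the optical theorem and a growth condition on the forward amplitude.
\item A solution with a bounded macroscopic moment of order $2+\gamma$, where $\gamma$ is the growth rate of the forward amplitude, is unique and Lipschitz stable among all solutions satisfying the energy inequality (Theorem \ref{thm:unique}).
\item For rotation invariant and non-degenerate scattering, the equilibria are the Maxwellians multiplied by a velocity independent internal state $\varrho$ such that $\varrho\otimes\varrho$ commutes with the scattering matrix (Theorem \ref{thm:equil}).
\item Under the same assumption, every solution approaches the set of uniform equilibria strongly (Theorem \ref{thm:relax}).
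\end{enumerate}

The general plan is that of DiPerna and Lions \cite{DL,DL2} and Lions \cite{Lio}. Several of its steps use the order structure of the real numbers or pair each collision with its inverse, and these have to be replaced. First, in the eigenbasis of the unknown the collision operator becomes a classical one with a bistochastic kernel (Lemma \ref{lem:spectral}). That unitarity can replace detailed balance in the $H$-theorem is an idea of Stueckelberg \cite{Stu}. Here it also yields a comparison of gain and loss, in the manner of Arkeryd \cite{Ark1}, with constants independent of the degeneracies. Second, we renormalize by a scalar function of the trace. This preserves positivity and does not interfere with the commutator contained in the loss term. The error it creates is summable over dyadic values of the renormalization parameter (Proposition \ref{prop:compact}). Third, two matrices have no minimum, which is the usual tool for weak--strong uniqueness. We use instead an operator bound for a difference of tensor squares that depends on which of the two molecules has more energy.

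An equilibrium may have a kernel, so it cannot be found by taking logarithms and listing collision invariants. We show that its translates span a finite dimensional space, and then use rotations to remove every non-zero frequency. The idea that elastic scattering forces a symmetry to be determined by its values at two momenta comes from the theorem of Coleman and Mandula \cite{CM}.

The results have the limitations familiar from the monatomic theory. The energy satisfies only an inequality. We prove no rate of relaxation, and we do not prove that the limiting equilibrium is unique. Unconditional uniqueness of solutions should not be expected, in view of the example announced in \cite{OAI} for hard spheres.

Section \ref{sec:model} presents the equation, Section \ref{sec:notation} the notation and Section \ref{sec:ass} the assumptions. Section \ref{sec:coll} contains the estimates on the collision operator and the classification of equilibria. Section \ref{sec:apriori} gives the a priori estimates and the compactness theorem. Existence and uniqueness are proved in Section \ref{sec:exist} and relaxation in Section \ref{sec:relax}. Auxiliary results are collected in Appendix \ref{sec:app}.

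\section{Kinetic equation for a mixture of gases with degenerate internal levels}\label{sec:model}

We use a formulation that contains the quantum equation and the scalar models at once.

\subsection{States of molecules and of pairs}
The internal levels of all species form a standard $\sigma$-finite measure space $(\cA,\mu)$. A level $a$ has a mass $m_a\in[m_-,m_+]\subset(0,\infty)$, an energy $\varepsilon_a\ge0$ and a degeneracy $d_a\in\mathbb N$, all measurable in $a$. Put $\fh_a=\mathbb C^{d_a}$ and
\[
p=(v,a)\in\cP=\R^3\times\cA,\qquad \md p=\md v\,\mu(\md a),\qquad e(p)=\tfrac12m_a|v|^2+\varepsilon_a .
\]
The unknown $f(t,x,p)$, for $t\ge0$ and $x\in\T$, is a non-negative Hermitian operator on $\fh_a$.

A pair of molecules $\xi=(p,p_*)$ has the internal space $\fh_\xi=\fh_a\otimes\fh_{a_*}$ and the energy $E(\xi)=e(p)+e(p_*)$. Its distribution is
\[
F(\xi)=f(p)\otimes f(p_*).
\]
We write $\tr_*$ for the partial trace over the second factor. A star or a prime on a function means evaluation at $p_*$ or at $\xi'$.

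\subsection{The collision operator}
The possible collisions are described by a kernel $\lambda(\xi,\md\xi')$. The measure $\md\Lambda=\md\xi\,\lambda(\xi,\md\xi')$ is $\sigma$-finite and symmetric under $\xi\leftrightarrow\xi'$. It is concentrated on pairs $\xi,\xi'$ with equal total mass, momentum and energy. The interaction is described by a measurable \emph{amplitude} and a measurable \emph{forward amplitude},
\[
T(\xi,\xi'):\fh_{\xi'}\to\fh_\xi,\qquad G(\xi):\fh_\xi\to\fh_\xi .
\]
All three objects $\Lambda,T,G$ are invariant under exchange of the two molecules, accompanied by the flip of the tensor factors. No relation between $T(\xi,\xi')$ and $T(\xi',\xi)$ is assumed for individual collisions. Set
\[
\cG F(\xi)=\int T(\xi,\xi')F(\xi')T(\xi,\xi')^*\,\lambda(\xi,\md\xi').
\]
The Cauchy problem is
\begin{equation}\label{eq:WS}
\partial_tf+v\cdot\nabla_xf=Q(f):=\int_\cP\tr_*\big(\cG F-GF-FG^*\big)\,\md p_*,\qquad f(0)=f_0 .
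\end{equation}
The collision operator splits as
\begin{equation}\label{eq:split}
\begin{gathered}
Q(f)=Q^+(f)-K[f]\,f-f\,K[f]^*,\\
Q^+(f)=\int\tr_*\cG F\,\md p_*,\qquad K[f]=\int\tr_*\big(G\,(1\otimes f_*)\big)\,\md p_* .
\end{gathered}
\end{equation}
The Hermitian part of $K[f]$ plays the role of the collision frequency. Its anti-Hermitian part rotates the internal state and has no scalar counterpart.

\subsection{The Waldmann--Snider equation}\label{sec:quantum}
Let $\cA$ be countable, with finitely many levels below any given energy, and let $\mu(\{a\})=m_a^3$. A pair $\xi$ has total mass $M$, reduced mass $m_r$ and center of mass velocity $V$. Its relative momentum and center of mass energy are
\[
q=m_r(v-v_*)=|q|\sigma,\qquad \sE=\frac{|q|^2}{2m_r}+\varepsilon_a+\varepsilon_{a_*}.
\]
Then $\md\xi=M^3\,\md V\,\md\sE\;m_r|q|\,\md\sigma$. For fixed $(M,V,\sE)$ the pairs form the \emph{energy shell}. It is a finite union of spheres, one for each open channel $(a,a_*)$. We take for $\lambda(\xi,\cdot)$ the measure $m_r|q|\,\md\sigma$ on the shell through $\xi$.

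The scattering matrix $\mathsf S(M,\sE)$ is a unitary operator on the square integrable $\fh_\xi$-valued functions on the shell, and it does not depend on $V$. We assume that, for almost every $\sE$, the operator $\mathsf T=1-\mathsf S$ has a continuous kernel $T(\xi,\xi')$. We put
\[
G(\xi)=T(\xi,\xi).
\]
Then $\cG F-GF-FG^*$ is the diagonal of the kernel of $\mathsf SF\mathsf S^*-F$. Up to the choice of units, \eqref{eq:WS} is the Waldmann--Snider equation \cite{Wal,Sni,MBKK}. Bimolecular reactions are allowed.

\subsection{Scalar models}\label{sec:scalar}
Let $d_a\equiv1$, $T=\sqrt B$ and $G=\frac12\int B\,\lambda(\xi,\md\xi')$. Then \eqref{eq:WS} is a classical Boltzmann system with kernel $B$. A countable $\cA$ gives the equation of Wang Chang and Uhlenbeck \cite{WCU}. The three dimensional system of \cite{AGP} is obtained as follows. Each monatomic species is an atom of $\mu$. Each polyatomic species is a half-line with measure $I^{\alpha_i}\md I$ and unknown $I^{-\alpha_i}f_i$. Finally, $\lambda$ is the image of the Borgnakke--Larsen measure under the collision rules.

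\section{Notation and functional spaces}\label{sec:notation}

For a matrix $A$ we denote by $|A|$ the trace norm, by $\|A\|$ the operator norm and by $\|A\|_{\rm HS}$ the Hilbert--Schmidt norm. Thus $|A|=\tr A$ when $A\ge0$. We put
\[
\la p\ra^2=1+e(p),\qquad \|f\|_{L^1_k}=\int_{\T\times\cP}|f|\,\la p\ra^k\,\md x\,\md p,\qquad L^1=L^1_0 .
\]
On other domains, $L^1$ also refers to the integral of the trace norm. The number density and a bound for the collision frequency are
\[
\rho_f=\int|f|\,\md p,\qquad \nu[f](p)=\int\|G(p,p_*)\|\,|f_*|\,\md p_*\ \ge\ \|K[f](p)\| .
\]
For $f\ge0$ we define the entropy and the size
\[
H(f)=\int\tr(f\log f)\,\md x\,\md p,\qquad
\mathcal N(f)=\|f\|_{L^1_2}+\int\tr(f\log^+f)\,\md x\,\md p .
\]
Finally, $f^\sharp(t,x,p)=f(t,x+tv,p)$ and $\cP_S=\{p:\ e(p)\le S,\ d_a\le S\}$.

A function $\chi$ on $\cP^2$ is \emph{invariant} if it is symmetric in $p,p_*$ and $\chi(\xi)=\chi(\xi')$ holds $\Lambda$-almost everywhere. A set is invariant if its indicator is. For an invariant set $\Sigma$, a subscript $\Sigma$ on $Q,Q^+,K,\nu$ means that $T$ and $G$ are multiplied by $\one_\Sigma$.

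For a Hermitian field $\Phi(p)$ we write $\Phi^{(2)}=\Phi\otimes1+1\otimes\Phi_*$. A bounded $\Phi$ is a \emph{conserved observable} if $\Phi^{(2)}$ commutes with $G$ and $\Phi^{(2)}(\xi)\,T=T\,\Phi^{(2)}(\xi')$. Conserved observables need not commute with each other.

\section{Assumptions on the scattering amplitudes}\label{sec:ass}

\subsection{Standing assumptions}
The following three conditions hold throughout.

\smallskip\noindent
\textbf{(A1) Finite partition function.} For every $\beta>0$, $\int d_a\,\mathrm e^{-\beta\varepsilon_a}\mu(\md a)<\infty$.

\smallskip\noindent
\textbf{(A2) Optical theorem.} With $N=G+G^*$, for almost every $\xi$,
\begin{equation}\label{eq:optical}
\int T(\xi,\xi')T(\xi,\xi')^*\lambda(\xi,\md\xi')=N(\xi)=\int T(\xi',\xi)^*T(\xi',\xi)\,\lambda(\xi,\md\xi').
\end{equation}

\noindent
\textbf{(A3) Subquadratic forward amplitude.} There are increasing invariant sets $\Sigma_R\subset\{E\le R\}$, $R\in\mathbb N$, whose union has full measure. The function $\|G\|$ is bounded on each of them, and for every $S$
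\[
\eta_S(R):=\esssup_{p_*}\ \la p_*\ra^{-2}\int_{\cP_S}\|G(p,p_*)\|\,\one_{(p,p_*)\notin\Sigma_R}\,\md p\longrightarrow0\qquad(R\to\infty).
\]
We abbreviate the subscript $\Sigma_R$ to $R$, and we put $\Sigma_\infty=\cP^2$.

\subsection{Additional assumptions}
For uniqueness we use the pointwise bound
\begin{equation}\label{eq:power}
\|G(\xi)\|\le C_G\,(1+E(\xi))^{\gamma/2},\qquad\gamma\in[0,2].
\end{equation}
For equilibria and relaxation we work in the setting of Section \ref{sec:quantum}. Denote by $T_{ab}(\sE;\sigma,\sigma')$ the elastic block of $T$, which maps the channel $(a,b)$ to itself.

\smallskip\noindent
\textbf{(A4) Non-degeneracy and rotation invariance.} For all $a,b$, the matrix $T_{ab}(\sE;\sigma,\sigma')$ is invertible for almost every $\sE>\varepsilon_a+\varepsilon_b$ and $\sigma,\sigma'$. Each $\fh_a$ carries a continuous unitary representation $U_a$ of $SU(2)$. If an element of $SU(2)$ covers the rotation $O$, then
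\[
T_{ab}(\sE;O\sigma,O\sigma')=(U_a\otimes U_b)\,T_{ab}(\sE;\sigma,\sigma')\,(U_a\otimes U_b)^* .
\]

\subsection{Remarks}
For the Waldmann--Snider equation (A2) is automatic. Indeed, unitarity of $\mathsf S$ reads $\mathsf T\mathsf T^*=\mathsf T+\mathsf T^*=\mathsf T^*\mathsf T$, and \eqref{eq:optical} is this identity of continuous kernels on the diagonal. For a scalar model, (A2) says that the total rates into and out of $\xi$ agree. This is weaker than micro-reversibility.

Condition (A3) is the analogue of the growth condition in \cite{DL}. It follows from \eqref{eq:power} with $\gamma<2$: take $\Sigma_R=\{E\le R\}$, so that $\eta_S(R)\le C_S(R-S)^{\gamma/2-1}$. In the setting of Section \ref{sec:quantum} one may add $C|v-v_*|^{-\kappa}$, $\kappa<3$, to the right-hand side of \eqref{eq:power}. To see this, remove from $\Sigma_R$ the pairs whose energy $\sE$ is within $1/R$ of a threshold $\varepsilon_a+\varepsilon_b$. Large values of $e(p_*)$ are controlled by the factor $\la p_*\ra^{-2}$. For bounded $e(p_*)$, the removed velocities $v$ lie in finitely many spherical layers whose volume tends to zero uniformly.

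In the scalar case, the invertibility in (A4) is the usual positivity of the elastic cross section.

\subsection{An example of the amplitude}\label{sec:example}
Take one level of spin $j$. Let $\Pi_J$ be the projection of $\fh\otimes\fh$ onto total spin $J$. For arbitrary measurable phase shifts $\delta_J(\sE)\in\R\setminus\pi\mathbb Z$, put
\[
T(\xi,\xi')=\frac1{4\pi m_r|q|}\sum_{J=0}^{2j}\big(1-\mathrm e^{2i\delta_J(\sE)}\big)\Pi_J .
\]
This is spin dependent $s$-wave scattering, and it satisfies (A1)--(A4). The three components of the spin are conserved observables.

\section{Estimates on the collision operator}\label{sec:coll}

In this section $f$ depends on $p$ only.

\subsection{Weak form and spectral reduction}
Let $\chi\ge0$ be invariant and let $Y(\xi)\ge0$. Exchanging $\xi$ and $\xi'$ and using the second identity in \eqref{eq:optical}, we get
\begin{equation}\label{eq:trace}
\int\chi\tr(\cG Y)\,\md\xi=\int\chi\tr(NY)\,\md\xi\le2\int\chi\,\|G\|\,|Y|\,\md\xi .
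\end{equation}
In particular $\one_{\Sigma_R}\cG$ is bounded on $L^1(\cP^2)$ for $R<\infty$. For $\chi=\one_{\Sigma_R}$ the identity extends by linearity to all integrable $Y$. If $f\in L^1$ and $\Phi$ is bounded on $\{e\le R\}$, exchange symmetry gives
\begin{equation}\label{eq:weak}
\int\tr\big(\Phi\,Q_R(f)\big)\,\md p=\frac12\int_{\Sigma_R}\tr\big(\Phi^{(2)}(\cG F-GF-FG^*)\big)\,\md\xi .
\end{equation}
When $\Phi^{(2)}$ commutes with $G$ or with $F$, the last two terms contribute $-\tr(N\Phi^{(2)}F)$. If $\Phi$ is a conserved observable, then $\Phi^{(2)}\cG F=\cG(\Phi^{(2)}F)$, and \eqref{eq:weak} vanishes by \eqref{eq:trace}. The same argument applies to $\Phi=1$, $m_a$, $m_av$ and $e$.

Now let $f\ge0$. Choose measurably an orthonormal eigenbasis of each $f(p)$. The tensor products $u_i(\xi)$ of these vectors diagonalize $F(\xi)$, with eigenvalues $F_i$. Put
\[
W_{ij}(\xi,\xi')=\big|\la u_i(\xi),T(\xi,\xi')u_j(\xi')\ra\big|^2 .
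\]
This kernel depends on $f$ and is not symmetric. The next lemma says that it is bistochastic.

\begin{lemma}[Spectral Reduction Lemma]\label{lem:spectral}
Let $0\le f\in L^1$ and $R<\infty$. If $X\in L^1(\Sigma_R)$ is diagonal in the basis $u_i$, with eigenvalues $X_i$, then
\begin{equation}\label{eq:bistoch}
\int_{\Sigma_R}\sum_{ij}W_{ij}X_i\,\md\Lambda=\int_{\Sigma_R}\tr(NX)\,\md\xi=\int_{\Sigma_R}\sum_{ij}W_{ij}X'_j\,\md\Lambda .
\end{equation}
If $\Phi=\varphi(f)$ for a bounded Borel function $\varphi$, and $\Phi_i$ are the eigenvalues of $\Phi^{(2)}$, then
\begin{equation}\label{eq:reduced}
\int\tr\big(\Phi\,Q_R(f)\big)\,\md p=\frac12\int_{\Sigma_R}\sum_{ij}W_{ij}\,F'_j\,(\Phi_i-\Phi'_j)\,\md\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum W_{ij}X_i=\tr(XTT^*)$ and $\sum W_{ij}X'_j=\tr(TX'T^*)$. So \eqref{eq:bistoch} follows from the first identity in \eqref{eq:optical} and from \eqref{eq:trace}. In \eqref{eq:weak}, the gain term is the integral of $\tr(\Phi^{(2)}TF'T^*)=\sum W_{ij}\Phi_iF'_j$. For the loss term, apply \eqref{eq:bistoch} to $X=\Phi^{(2)}F$.
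\end{proof}

\subsection{Entropy production}
Let $\ell(r,s)=r\log(r/s)-r+s\in[0,\infty]$, extended to $r,s\ge0$ by lower semicontinuity. Define
\[
\fd(F,F')=\sum_{ij}W_{ij}\,\ell(F'_j,F_i),\qquad
D_\Sigma(f)=\frac12\int_\Sigma\fd(F,F')\,\md\Lambda,\qquad D=D_{\cP^2}.
\]
For a given $T$, the first formula makes sense for any two non-negative matrices $F,F'$, with $W_{ij}$ computed in their eigenbases.

\begin{lemma}\label{lem:D}
\begin{enumerate}[\rm(i)]
\item The function $\fd$ does not depend on the eigenbases. It is convex, lower semicontinuous and homogeneous of degree one in $(F,F')$.
\item It vanishes exactly when $FT=TF'$, and
$\|FT-TF'\|_{\rm HS}^2\le2\,(|F|+|F'|)\,\fd(F,F')$.
\item For every invariant set $\Sigma$ and every $k>\mathrm e$,
\begin{equation}\label{eq:compare}
|Q^+_\Sigma(f)|\le2k\,\nu_\Sigma[f]\,|f|+\frac{\Delta_\Sigma}{\log k-1},
\qquad\text{where }\Delta_\Sigma\ge0,\quad\int\Delta_\Sigma\,\md p=2D_\Sigma(f).
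\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\theta\downarrow0$, the quantity $\theta^{-1}\big((1-\theta)r+\theta s-r^{1-\theta}s^\theta\big)$ increases to $\ell(r,s)$. Hence
\[
\fd(F,F')=\sup_{0<\theta<1}\frac1\theta\Big((1-\theta)\tr(T^*TF')+\theta\tr(TT^*F)-\tr\big(T^*F^\theta\,TF'^{\,1-\theta}\big)\Big).
\]
Each function under the supremum is continuous and homogeneous. It is convex by Lieb's theorem, stated in Theorem \ref{thm:known}(a).

(ii) We have $\|FT-TF'\|^2_{\rm HS}=\sum W_{ij}(F_i-F'_j)^2$, and $\ell(r,s)=0$ exactly when $r=s$. The choice $\theta=\frac12$ gives $\ell(r,s)\ge(\sqrt r-\sqrt s)^2$. Therefore $(r-s)^2\le2(r+s)\,\ell(r,s)$.

(iii) If $r>ks$, then $\ell(r,s)\ge r(\log k-1)$. Thus $r\le ks+\ell(r,s)/(\log k-1)$ in all cases, and
\[
\tr(TF'T^*)\le k\tr(FTT^*)+\frac{\fd(F,F')}{\log k-1}.
\]
Integrate against $\one_\Sigma\,\lambda(\xi,\md\xi')\,\md p_*$ and use the first identity in \eqref{eq:optical}.
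\end{proof}

\subsection{Equilibria}
We call $f\ge0$ with $\int\la p\ra^2|f|\,\md p<\infty$ an \emph{equilibrium} if $D(f)=0$.

\begin{theorem}[Classification of equilibria]\label{thm:equil}
Assume (A4). A function $f\ge0$ of finite mass and energy is an equilibrium if and only if
\begin{equation}\label{eq:equil}
f(v,a)=\exp\Big(-\beta\big(\tfrac12m_a|v-u|^2+\varepsilon_a\big)\Big)\,\varrho_a
\end{equation}
for some $\beta>0$, $u\in\R^3$ and constant matrices $\varrho_a\ge0$, where the operator $\varrho\otimes\varrho$ of multiplication by $\varrho_a\otimes\varrho_{a_*}$ commutes with $\mathsf S(M,\sE)$ for every $M$ and almost every $\sE$. Every equilibrium satisfies $Q(f)=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:D}(ii), $f$ is an equilibrium if and only if
\begin{equation}\label{eq:inter}
F(\xi)\,T(\xi,\xi')=T(\xi,\xi')\,F(\xi')\qquad\Lambda\text{-almost everywhere}.
\end{equation}
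Suppose that $f$ has the form \eqref{eq:equil}. On each shell, $F$ is then a positive constant times $\varrho_a\otimes\varrho_{a_*}$. So \eqref{eq:inter} is the stated commutation relation. By continuity it extends to $\xi'=\xi$. Hence $F$ commutes with $G$, and therefore with $G^*$. It follows that $\cG F=FN=GF+FG^*$ and $Q(f)=0$.

It remains to show that \eqref{eq:inter} implies the form \eqref{eq:equil}. Write $f_a=f(\cdot,a)$.

\subsubsection*{Step 1: the traces}
For almost every elastic collision $T$ is invertible, so $F$ and $F'$ are similar. Taking traces,
\begin{equation}\label{eq:scalarinv}
|f_a(v)|\,|f_b(v_*)|=|f_a(v')|\,|f_b(v'_*)| .
\end{equation}
Take $a=b$. By Theorem \ref{thm:known}(c), either $f_a=0$ or $|f_a|=c_a\exp(-\beta_am_a|v-u_a|^2/2)$ with $c_a,\beta_a>0$. For two occupied levels, insert $v=V+q/m_a$ and $v_*=V-q/m_b$ in \eqref{eq:scalarinv}. The left-hand side does not depend on the direction of $q$. This forces $\beta_a(V-u_a)=\beta_b(V-u_b)$ for all $V$. So $\beta_a$ and $u_a$ do not depend on $a$.

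Fix an occupied level and put $\omega=f_a/|f_a|$. This is a bounded measurable Hermitian function of $v$, and we must show that it is constant. For a matrix function $X(v)$ write $X^{\otimes}(V,z)=X(V+z)\otimes X(V-z)$. By \eqref{eq:inter}, the function $X=\omega$ satisfies
\begin{equation}\label{eq:inter2}
X^{\otimes}(V,r\sigma)\;T_{aa}=T_{aa}\;X^{\otimes}(V,r\sigma')\qquad\text{for a.e. }(V,r,\sigma,\sigma').
\end{equation}
Here $T_{aa}$ depends on $(r,\sigma,\sigma')$ but not on $V$.

\subsubsection*{Step 2: $\omega$ is a trigonometric polynomial}
By Fubini's theorem we can fix $r>0$ and $\sigma'$ such that, for almost every $\sigma$, the matrix $T_{aa}$ is invertible and \eqref{eq:inter2} holds for almost every $V$. Since $\tr\omega=1$,
\[
\omega(V+r\sigma)=\tr_*\big(T_{aa}\;\omega^\otimes(V,r\sigma')\;T_{aa}^{-1}\big).
\]
Let $\phi$ be an entry of $\omega$, and let $\tau_h\phi=\phi(\cdot+h)$. For almost every $h$ with $|h|=r$, the function $\tau_h\phi$ lies in the span of the finitely many entries of $\omega^\otimes(\cdot,r\sigma')$. Translation is continuous in $L^1_{\rm loc}$, so this is true for every such $h$.

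Hence the span of $\{\tau_h\phi:|h|=r\}$ has a finite basis $\tau_{h_1}\phi,\dots,\tau_{h_n}\phi$. Translations commute. So for $|h|=|h'|=r$ the function $\tau_{h+h'}\phi$ belongs to the finite dimensional space
\[
\mathcal V=\operatorname{span}\{\tau_{h_i+h_j}\phi\}\subset L^\infty(\R^3).
\]
The sums $h+h'$ fill the ball of radius $2r$. Every distributional derivative of $\phi$ is a limit of combinations of small translates, so it belongs to $\mathcal V$.

Thus $\phi$ is smooth, and its derivatives of all orders span a finite dimensional space of bounded functions which is stable under differentiation. On this space $\tau_h=\exp(h\cdot\nabla)$. These commuting operators are isometries for the supremum norm. They are therefore simultaneously diagonalizable, with eigenvalues $\mathrm e^{ik\cdot h}$, $k\in\R^3$. We conclude that
\[
\omega(v)=\sum_kC_k\,\mathrm e^{ik\cdot v},\qquad C_{-k}=C_k^*,
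\]
where the sum is finite.

\subsubsection*{Step 3: only the frequency zero occurs}
The solutions of \eqref{eq:inter2} are stable under translations and under pointwise products. By (A4) they are also stable under $X\mapsto UX(O^{-1}\cdot)U^*$, where $U=U_a$. Consider, for $h\in\R^3$, the real trigonometric polynomial
\[
\zeta(v)=\tr\big(\omega(v+h)\,U\omega(O^{-1}v)U^*\big)
=\sum_{k,l}\tr(C_kUC_lU^*)\,\mathrm e^{ik\cdot h}\,\mathrm e^{i(k+Ol)\cdot v}.
\]
It is the trace of a solution of \eqref{eq:inter2}. As in Step 1, $\zeta(V+z)\zeta(V-z)$ depends on $z$ only through $|z|$. The mean of this product over $V$ is $\sum_k|\hat\zeta_k|^2\mathrm e^{2ik\cdot z}$, where $\hat\zeta_k$ are the coefficients of $\zeta$. A radial trigonometric polynomial is constant, since its set of frequencies is finite and rotation invariant. So $\zeta$ is constant.

This holds for every $h$. Consequently
\[
\tr(C_kUC_lU^*)=0\qquad\text{whenever }k+Ol\ne0 .
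\]
Let $k\neq0$ and $l=-k$. Let $O$ be a rotation by a small angle about an axis orthogonal to $k$, lifted to $SU(2)$ near the identity. Then $k+Ol\ne0$. As the angle tends to zero, $U\to1$, and we obtain $\tr(C_kC_k^*)=0$. Hence $\omega=C_0$.
\end{proof}

\begin{remark}\label{rem:gibbs}
The theorem reduces thermalization to an algebraic question. Suppose, for instance, that an occupied level $0$ with $d_0=1$ describes a monatomic buffer gas. Then $\varrho_aT=T\varrho_{a'}$ for all amplitudes $(a',0)\to(a,0)$. If these amplitudes act irreducibly on the levels of a species, then $\varrho$ is a multiple of the identity on that species. Its distribution is then the Maxwell--Boltzmann one. In the example of Section \ref{sec:example} with $j=\frac12$, by contrast, every $\varrho\ge0$ occurs.
\end{remark}

\subsection{Compactness from small entropy production}

\begin{lemma}\label{lem:strong}
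Assume (A4). If $0\le f^n\wto f$ weakly in $L^1(\cP)$ and $D(f^n)\to0$, then $f^n\to f$ strongly.
\end{lemma}

\begin{proof}
The sequence is uniformly integrable and tight, so it is enough to treat one level $a$. If $f_a=0$, then $\int|f^n_a|=\int\tr f^n_a\to0$. Suppose that $f_a\ne0$.

Consider the elastic collisions in the channel $(a,a)$. For them $\lambda=c\,|v-v_*|\,\md\sigma'$. Let $w_k(v-v_*,\sigma')$ be the indicator of the set where $|v-v_*|^{-1}$, $\|T_{aa}\|$ and $\|T_{aa}^{-1}\|$ are all at most $k$. Lemma \ref{lem:D}(ii) and the Cauchy--Schwarz inequality give
\[
\int w_k\,\big|F^n-T_{aa}F^{n\prime}T_{aa}^{-1}\big|\,\md\sigma'\md v_*\md v\le C_{a,k}\,\|f^n_a\|_{L^1}\,D(f^n)^{1/2}\longrightarrow0 .
\]
Take the partial trace and integrate in $(v_*,\sigma')$. We obtain $L^n_kf^n_a-\Gamma^n_k\to0$ in $L^1(\R^3)$, where
\[
L^n_k(v)=\int w_k\,|f^n_a(v_*)|\,\md\sigma'\md v_*,\qquad
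\Gamma^n_k(v)=\int w_k\tr_*\big(T_{aa}F^{n\prime}T_{aa}^{-1}\big)\,\md\sigma'\md v_* .
\]
Each entry of $\Gamma^n_k$ is a finite sum of scalar gain operators with bounded kernels, applied to entries of $f^n_a$. By Lemma \ref{lem:gain}, the sequence $(\Gamma^n_k)_n$ is relatively compact in $L^1$.

By weak convergence, $L^n_k$ converges boundedly and pointwise to the corresponding function $L_k$ built from $f_a$. So $(L_kf^n_a)_n$ is relatively compact. As $k\to\infty$, $L_k$ increases to the positive constant $4\pi\|f_a\|_{L^1}$. By uniform integrability and tightness, $L_kf^n_a\to4\pi\|f_a\|_{L^1}f^n_a$ in $L^1$ uniformly in $n$. Hence $(f^n_a)$ is relatively compact.
\end{proof}

\section{A priori estimates and compactness of solutions}\label{sec:apriori}

\begin{definition}\label{def:sol}
A function $0\le f\in C([0,\infty);L^1)$ is a \emph{mild solution} of \eqref{eq:WS} if, for almost every $(x,p)$, the functions $\nu[f]^\sharp$ and $|Q^+(f)|^\sharp$ are locally integrable on $[0,\infty)$ and
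\[
f^\sharp(t)=f_0+\int_0^tQ(f)^\sharp\,\md s\qquad\text{for all }t\ge0 .
\]
It is a \emph{solution} if, in addition, $\sup_t\mathcal N(f(t))+\int_0^\infty\!\int_{\T}D(f)\,\md x\,\md t<\infty$.
\end{definition}

Put $\mathcal U=(0,t_0)\times\T\times\cP_S$, with $t_0$ and $S$ arbitrary. For a solution, (A3) and \eqref{eq:compare} show that $\nu[f]$ and $Q^+(f)/(1+|f|)$ belong to $L^1(\mathcal U)$. By the chain rule along characteristics, a solution is then renormalized. That is,
\[
(\partial_t+v\cdot\nabla_x)\Psi(f)=\Psi'(f)\,Q(f)
\]
for every $C^1$ function $\Psi$ of a matrix with $\|\Psi'(f)\|\le C/(1+|f|)$.

\subsection{The approximate problem and its $H$-theorem}

\begin{proposition}\label{prop:approx}
Let $f_0\ge0$, $\mathcal N(f_0)<\infty$ and $n\in\mathbb N$. The problem
\begin{equation}\label{eq:approx}
\partial_tf+v\cdot\nabla_xf=\vartheta\,Q_n(f),\qquad\vartheta=(1+\rho_f/n)^{-1},\qquad f(0)=f_0,
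\end{equation}
has a unique global mild solution $f\ge0$. It conserves number, mass, momentum, energy and all conserved observables. Moreover,
\begin{equation}\label{eq:Happrox}
H(f(t))+\int_0^t\!\!\int_{\T}\vartheta\,D_n(f)\,\md x\,\md s\le H(f_0).
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof depend on $n$. For Hermitian $f$ and $g$, \eqref{eq:trace} gives
\[
\int|Q_n(f)-Q_n(g)|\,\md p\le C(\rho_f+\rho_g)\,\rho_{f-g}.
\]
Hence $\widetilde Q(f)=\vartheta Q_n(f)$ is globally Lipschitz on $L^1$, and there is a unique global Hermitian solution.

If $g\ge0$, then $\widetilde K=\vartheta K_n[g]$ is bounded, and
\[
g+h\widetilde Q(g)=(1-h\widetilde K)\,g\,(1-h\widetilde K)^*+h\vartheta Q_n^+(g)-h^2\widetilde Kg\widetilde K^* .
\]
So $g+h\widetilde Q(g)$ is within $O(h^2)$ of the cone of non-negative functions. Free transport is an isometry that preserves this cone. By the Lipschitz bound, the distance $y(t)$ from $f(t)$ to the cone has upper right derivative at most $Cy(t)$. Thus $y=0$ and $f\ge0$. The conservation laws follow from \eqref{eq:weak}.

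We turn to \eqref{eq:Happrox}. For $k\ge2$ put
\[
[s]_k=\min(\max(s,1/k),k),\qquad b_k(s)=\int_1^s\log[r]_k\,\md r .
\]
Then $0\le b_k\uparrow b$, where $b(s)=s\log s-s+1$. Let $\Omega=\T\times\{e\le n\}$. By (A1), $\int_\Omega d_a\,\md x\,\md p<\infty$. The chain rule along characteristics and \eqref{eq:reduced} give
\[
\frac{\md}{\md t}\int_\Omega\tr b_k(f)=\frac12\int_{\T}\vartheta\int_{\Sigma_n}\sum_{ij}W_{ij}F'_j\log\frac{X_i}{X'_j}\,\md\Lambda\,\md x,
\qquad X=[f]_k\otimes[f_*]_k .
\]
Write $F'_j=X'_j+(F'_j-X'_j)$. Add to the integrand the sum $\sum W_{ij}(X'_j-X_i)$, whose integral vanishes by \eqref{eq:bistoch}. Since $|\log(X_i/X'_j)|\le4\log k$, a second use of \eqref{eq:bistoch} yields
\[
\frac{\md}{\md t}\int_\Omega\tr b_k(f)+\frac12\int_{\T}\vartheta\int_{\Sigma_n}\sum_{ij}W_{ij}\,\ell(X'_j,X_i)\,\md\Lambda\,\md x
\le C\log k\int_{\T}\vartheta\int_{\Sigma_n}|F-X|\,\md\xi\,\md x .
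\]
We have $|F-X|\le|f-[f]_k|\,|f_*|+|[f]_k|\,|f_*-[f_*]_k|$, and $\vartheta(1+\rho_f)$ is bounded. So the right-hand side is at most
\begin{equation}\label{eq:error}
C\log k\int_\Omega\tr(f-k)_++C\,\frac{\log k}k .
\end{equation}

Now $(s-k)_+\log k\le b_k(s)\one_{s>k}$. Gronwall's lemma therefore bounds $\int_\Omega\tr b_k(f)$ on bounded time intervals, uniformly in $k$. By monotone convergence the same bound holds for $\int_\Omega\tr b(f)$. Dominated convergence then shows that the time integral of \eqref{eq:error} tends to zero. Fatou's lemma gives \eqref{eq:Happrox} with $\int_\Omega\tr b(f)$ in place of $H(f)$. These two functionals differ by a constant, since $\int_\Omega|f|$ is conserved and $f$ is freely transported outside $\Omega$.
\end{proof}

\subsection{Weak stability}

\begin{proposition}\label{prop:compact}
Let $R_n\in\mathbb N\cup\{\infty\}$ tend to $\infty$, and let $\vartheta_n(t,x)\in[0,1]$ tend to $1$ in $L^1_{\rm loc}$. Let $f^n\ge0$ be mild solutions of $\partial_tf^n+v\cdot\nabla_xf^n=\vartheta_nQ_{R_n}(f^n)$ with
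\begin{equation}\label{eq:bound}
\sup_t\mathcal N(f^n(t))+\int_0^\infty\!\!\int_{\T}\vartheta_nD_{R_n}(f^n)\le C_0 .
\end{equation}
Then there is a solution $f$ of the equation in \eqref{eq:WS} such that, along a subsequence and for every $t_0$, the following hold.
\begin{enumerate}[\rm(i)]
\item The maps $f^{n\sharp}:[0,t_0]\to L^1$ are equicontinuous, and $f^n(t)\wto f(t)$ in $L^1$ for every $t$.
\item For every bounded field $\psi(p)$, $\int\tr(\psi f^n)\,\md p\to\int\tr(\psi f)\,\md p$ in $L^1((0,t_0)\times\T)$.
\item $\int_0^{t_0}\!\int D(f)\le\liminf_n\int_0^{t_0}\!\int\vartheta_nD_{R_n}(f^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We extract subsequences without further mention. Let $Q^n,Q^{+,n},K^n,\nu^n$ denote the objects attached to $\Sigma_{R_n}$, evaluated at $f^n$ and multiplied by $\vartheta_n$. Put $\rho^n=\rho_{f^n}$. By Lemma \ref{lem:UI}, the functions $f^n(t)$ lie in a weakly compact subset of $L^1$.

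\subsubsection*{Step 1: bounds on the collision terms}
For $R<\infty$ we have
\begin{equation}\label{eq:nu}
\nu_R[f^n]\le C_R\,\rho^n,\qquad\|\nu[f^n]-\nu_R[f^n]\|_{L^1(\mathcal U)}\le t_0C_0\,\eta_S(R).
\end{equation}
So $\nu^n$ is uniformly integrable on $\mathcal U$. Apply \eqref{eq:compare} to $\Sigma_{R_n}$ with $k$ large. It follows that $|Q^{+,n}|/(1+|f^n|)$ is uniformly integrable on $\mathcal U$. Apply it next to $\Sigma_{R_n}\setminus\Sigma_R$, choosing first $k$ and then $R$ large. This gives
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\ \limsup_n\ \Big\|\frac{Q^{+,n}-\vartheta_nQ^+_R(f^n)}{1+|f^n|}\Big\|_{L^1(\mathcal U)}=0 .
\end{equation}

For $\delta\in\{1,\frac12,\frac14,\dots\}$ put
\[
g^n_\delta=\frac{f^n}{1+\delta|f^n|},\qquad
A^n_\delta=\frac{Q^{+,n}}{1+\delta|f^n|},\qquad
Z^n_\delta=\frac{\delta\,f^n\tr Q^n}{(1+\delta|f^n|)^2}.
\]
The renormalizing factor is a scalar, so
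\begin{equation}\label{eq:renorm}
(\partial_t+v\cdot\nabla_x)g^n_\delta=A^n_\delta-K^ng^n_\delta-g^n_\delta K^{n*}-Z^n_\delta .
\end{equation}
The trace of the right-hand side is $\tr Q^n/(1+\delta|f^n|)^2$, which is at least $-2\nu^n|g^n_\delta|$. For $s\ge0$ we have
\[
\frac{s}{(1+s)^2}\le2\Big(\frac1{1+s/2}-\frac1{1+s}\Big).
\]
Taking $s=\delta|f^n|$, we obtain
\begin{equation}\label{eq:Z}
|Z^n_\delta|\le2\tr\big(A^n_{\delta/2}-A^n_\delta\big)+4\nu^n\tr\big(g^n_{\delta/2}-g^n_\delta\big).
\end{equation}
For fixed $\delta$, all terms on the right of \eqref{eq:renorm} are weakly relatively compact in $L^1(\mathcal U)$. Moreover $|g^n_\delta|\le1/\delta$, and Lemma \ref{lem:UI} gives
\begin{equation}\label{eq:close}
\sup_{n,t}\|f^n(t)-\one_{\cP_S}g^n_\delta(t)\|_{L^1}\longrightarrow0\qquad(\delta\to0,\ S\to\infty).
\end{equation}

\subsubsection*{Step 2: proof of (i) and (ii)}
By \eqref{eq:renorm} and uniform integrability, the maps $\one_{\cP_S}g^{n\sharp}_\delta$ are equicontinuous with values in $L^1$. By \eqref{eq:close}, so are the maps $f^{n\sharp}$. A diagonal argument over rational times gives (i), with $0\le f\in C([0,\infty);L^1)$. By convexity, $\mathcal N(f(t))\le C_0$.

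For (ii), by \eqref{eq:close} it suffices to prove that $\int_{\cP_S}\tr(\psi g^n_\delta)\,\md p$ is relatively compact. Since $g^n_\delta$ is bounded, we may approximate $\psi$ in $L^1(\cP_S)$ and assume $\psi=\psi_1(v)\psi_2(a)$ with $\psi_1$ scalar. Now apply Theorem \ref{thm:known}(b) to the functions $\int\one_{\cP_S}\tr(\psi_2g^n_\delta)\,\mu(\md a)$. This proves (ii). In particular we may assume that $\rho^n\to\rho:=\rho_f$ and $\vartheta_n\to1$ almost everywhere.

For fixed $p$ and $R<\infty$, the entries of $K_R[f^n](p)$ and the number $\nu_R[f^n](p)$ are averages as in (ii). By dominated convergence in $p$ and by \eqref{eq:nu},
\begin{equation}\label{eq:K}
K^n\to K[f],\qquad\nu^n\to\nu[f]\qquad\text{strongly in }L^1(\mathcal U).
\end{equation}

\subsubsection*{Step 3: tensor squares and proof of (iii)}
We claim that for every $k\ge1$
\begin{equation}\label{eq:tensor}
\frac{\vartheta_nF^n}{1+\rho^n/k}\wto\frac F{1+\rho/k}\qquad\text{in }L^1((0,t_0)\times\T\times\cP^2).
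\end{equation}
Replace both factors of $F^n$ by $\one_{\cP_S}g^n_\delta$. This changes the left-hand side by at most $2k\int_0^{t_0}\|f^n-\one_{\cP_S}g^n_\delta\|_{L^1}\md t$ in norm. The new function is bounded and supported in a fixed set of finite measure, on which the dimensions are bounded. So the sequence is weakly relatively compact. By (ii), it has the stated limit against the test functions $\varphi(t,x)\,\psi(p)\otimes\tilde\psi(p_*)$. These determine the limit, and \eqref{eq:tensor} follows.

By Lemma \ref{lem:D}(i) and Fatou's lemma, the functional $Y\mapsto\int_0^{t_0}\!\int_{\T}\!\int_{\Sigma_R}\fd(Y,Y')\,\md\Lambda\,\md x\,\md t$ is convex and strongly lower semicontinuous on non-negative $Y\in L^1$. It is therefore weakly lower semicontinuous. Apply this to \eqref{eq:tensor}, use homogeneity, and let $k,R\to\infty$. This proves (iii). By \eqref{eq:compare},
\begin{equation}\label{eq:Qplus}
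|Q^+(f)|\le C\,\nu[f]\,|f|+\Delta,\qquad\Delta\in L^1 .
\end{equation}

\subsubsection*{Step 4: the limit of the gain term}
Let $g_\delta,A_\delta,Z_\delta$ be the weak limits of $g^n_\delta,A^n_\delta,Z^n_\delta$ on the sets $\mathcal U$. By \eqref{eq:renorm} we may assume that $g^n_\delta(t)$ converges weakly for every $t$. As $\delta\downarrow0$, both $g_\delta$ and $A_\delta$ increase in the matrix order. By \eqref{eq:close}, $g_\delta\uparrow f$. We claim that
\begin{equation}\label{eq:gainlimit}
A_\delta\uparrow Q^+(f)\qquad\text{almost everywhere}.
\end{equation}

Let $A_{\delta,R}$ be the weak limit of $\vartheta_nQ^+_R(f^n)/(1+\delta|f^n|)$. By \eqref{eq:tail}, $A_{\delta,R}\uparrow A_\delta$ as $R\to\infty$. Since $Q_R^+$ is a bounded linear function of the tensor square, \eqref{eq:tensor} gives
\[
B^n:=\frac{\vartheta_nQ^+_R(f^n)}{1+\rho^n}\wto\frac{Q^+_R(f)}{1+\rho}.
\]
In particular $B^n$ is uniformly integrable. The factor $1/(1+\rho^n)$ converges boundedly almost everywhere, so
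\[
\frac{Q^+_R(f)-A_{\delta,R}}{1+\rho}=\mathop{\rm w\mbox{-}lim}_n\ \frac{\delta|f^n|}{1+\delta|f^n|}\,B^n .
\]
The scalar factor on the right is at most one, and its integral over $\mathcal U$ is at most $\delta t_0C_0$. Hence the right-hand side tends to zero in $L^1(\mathcal U)$ as $\delta\to0$. Thus $A_{\delta,R}\uparrow Q_R^+(f)$. Exchanging the two monotone limits proves \eqref{eq:gainlimit}.

\subsubsection*{Step 5: the equation}
By \eqref{eq:K} and the bound $|g^n_\delta|\le1/\delta$, we can pass to the limit in \eqref{eq:renorm} and \eqref{eq:Z}. For almost every $(x,p)$ and all $t$,
\begin{equation}\label{eq:limit}
g_\delta^\sharp(t)=g_\delta(0)+\int_0^t\big(A_\delta-K[f]g_\delta-g_\delta K[f]^*-Z_\delta\big)^\sharp\,\md s,
\end{equation}
where
\begin{equation}\label{eq:Zlimit}
|Z_\delta|\le2\tr(A_{\delta/2}-A_\delta)+4\nu[f]\tr(g_{\delta/2}-g_\delta).
\end{equation}
The trace of the integrand in \eqref{eq:limit} is at least $-2(\nu[f]\,|g_\delta|)^\sharp$. Therefore, for $t\le t_0$,
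\[
|g_\delta^\sharp(t)|\le|f^\sharp(t_0)|\,\exp\Big(2\int_0^{t_0}\nu[f]^\sharp\,\md s\Big).
\]
So $f^\sharp$ is bounded on $[0,t_0]$ along almost every characteristic. By \eqref{eq:Qplus}, $Q^+(f)^\sharp$ is integrable there.

The bound \eqref{eq:Zlimit} telescopes:
\[
\sum_\delta|Z_\delta|\le2|Q^+(f)|+4\nu[f]\,|f| .
\]
Hence $Z^\sharp_\delta\to0$ in $L^1(0,t_0)$ along almost every characteristic. The other terms of \eqref{eq:limit} converge by \eqref{eq:gainlimit} and dominated convergence. Thus $f$ is a mild solution, and by Steps 2 and 3 it is a solution.
\end{proof}

\section{Existence and uniqueness theory}\label{sec:exist}

\begin{theorem}[Global existence]\label{thm:exist}
Assume (A1)--(A3). For every $f_0\ge0$ with $\mathcal N(f_0)<\infty$, the Cauchy problem \eqref{eq:WS} has a global solution. It conserves number, mass, momentum and $\int\tr(\Phi f)\,\md x\,\md p$ for every conserved observable $\Phi$. For all $t\ge0$,
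\begin{equation}\label{eq:energy}
\|f(t)\|_{L^1_2}\le\|f_0\|_{L^1_2}
\end{equation}
and
\[
H(f(t))+\int_0^t\!\!\int_{\T}D(f)\,\md x\,\md s\le H(f_0).
\]
\end{theorem}

The next theorem uses neither the entropy nor (A1) and (A3). It includes the endpoint $\gamma=2$.

\begin{theorem}[Weak--strong uniqueness and stability]\label{thm:unique}
Assume (A2) and \eqref{eq:power}. Let $f$ and $g$ be mild solutions on $[0,t_0]$ with data in $L^1_2$. Suppose that $f$ satisfies \eqref{eq:energy} and that
\[
\mathfrak m(t):=\esssup_x\int\la p\ra^{2+\gamma}\,|g(t,x,p)|\,\md p
\]
is integrable on $(0,t_0)$. Then, with $C$ depending only on $C_G$,
\[
\|f(t)-g(t)\|_{L^1_2}\le\|f_0-g_0\|_{L^1_2}\,\exp\Big(C\int_0^t\mathfrak m(s)\,\md s\Big),\qquad0\le t\le t_0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $f^n$ be the solutions of \eqref{eq:approx}. Their conservation laws, \eqref{eq:Happrox} and Lemma \ref{lem:UI} give \eqref{eq:bound}. Also $0\le1-\vartheta_n\le\rho^n/n\to0$ in $L^1_{\rm loc}$. Proposition \ref{prop:compact} provides a solution with $f(0)=f_0$.

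The conserved quantities in the statement pass to the weak limit, since their densities are bounded by $C\la p\ra$ and the energy is bounded. The two inequalities follow from weak lower semicontinuity, by Lemma \ref{lem:UI} and Proposition \ref{prop:compact}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Write $w=\la p\ra^2$, so that $\|N\|\le2\|G\|\le2C_G(w+w_*)^{\gamma/2}$. By \eqref{eq:trace}, the gain and loss terms of $g$ are integrable on $(0,t_0)\times\T\times\cP$ with the weight $w$. Hence $\int w|g|$ is constant in time.

Let $h=(g-f)_+$, and let $\Pi$ be the spectral projection of $g-f$ on $(0,\infty)$. Then
\[
|h|=\tr\Pi(g-f)\le\min(|g|,|f-g|),\qquad|f-g|=2|h|+|f|-|g| .
\]
With $y(t)=\|f(t)-g(t)\|_{L^1_2}$, the energy inequality gives
\begin{equation}\label{eq:y}
y(t)\le y(0)+2\int w\,\big(|h(t)|-|h(0)|\big)\,\md x\,\md p .
\end{equation}
The number $|h|$ is the maximum of $\tr P(g-f)$ over $0\le P\le1$, and $\Pi$ is a maximizer. So $|h|^\sharp$ is absolutely continuous along almost every characteristic, with derivative $\tr\big(\Pi(Q(g)-Q(f))\big)^\sharp$ almost everywhere.

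\subsubsection*{Loss terms}
Write $K[g]g-K[f]f=K[f](g-f)+K[g-f]g$. Since $\Pi(g-f)=(g-f)\Pi=h$, the loss terms contribute at most
\begin{equation}\label{eq:loss}
-\int\tr\big(N(h\otimes f_*)\big)\,\md p_*+2\,\nu[g-f]\,|g| .
\end{equation}
The anti-Hermitian part of $K[f]$ has cancelled.

\subsubsection*{Gain terms}
There are two ways to telescope the difference of tensor squares:
\[
g\otimes g_*-f\otimes f_*=(g-f)\otimes f_*+g\otimes(g_*-f_*)=f\otimes(g_*-f_*)+(g-f)\otimes g_* .
\]
Since $g-f\le h$, this difference is bounded above by
\[
Y=\one_{w>w_*}\,(h\otimes f_*+g\otimes h_*)+\one_{w<w_*}\,(f\otimes h_*+h\otimes g_*)
\]
outside the null set $\{w=w_*\}$. The field $Y$ is non-negative and exchange symmetric. The map $\cG$ preserves order, so the gain terms contribute at most $\int\tr\cG Y\,\md p_*$. By symmetry and \eqref{eq:trace},
\begin{equation}\label{eq:gainY}
\int w\tr\cG Y\,\md\xi=\int_{w>w_*}(w+w_*)\tr\big(N(h\otimes f_*+g\otimes h_*)\big)\,\md\xi .
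\end{equation}

\subsubsection*{Conclusion}
Since $|h|\le|g|$, the expression \eqref{eq:gainY} is integrable in $(t,x)$, and each term of \eqref{eq:loss} is integrable in $(t,x,p)$ with the weight $w$. The term $w\tr(N(h\otimes f_*))$ in \eqref{eq:gainY} is absorbed by the first term of \eqref{eq:loss}. What remains is at most
\[
C\int\Big(w|h|\;w_*|f_*|+w^{1+\gamma/2}|g|\;w_*|f_*-g_*|\Big)\,\md\xi .
\]
Finally,
\[
|h|\,|f_*|\le|f-g|\,|g_*|+|g|\,|f_*-g_*| .
\]
So the remainder is bounded by $C\,\mathfrak m(t)\int w|f-g|\,\md p$. Then \eqref{eq:y} gives $y(t)\le y(0)+C\int_0^t\mathfrak m\,y\,\md s$, and Gronwall's lemma ends the proof.
\end{proof}

\begin{corollary}[The space homogeneous problem]\label{cor:hom}
Assume (A1), (A2) and \eqref{eq:power} with $\gamma<2$. Let $0\le f_0\in L^1_{2+\gamma}$ be independent of $x$, with $\mathcal N(f_0)<\infty$. Then there is exactly one solution satisfying \eqref{eq:energy}. It is independent of $x$ and conserves energy.
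\end{corollary}

\begin{proof}
By uniqueness, the solutions $f^n$ of \eqref{eq:approx} do not depend on $x$. Let $s=1+\gamma/2$. In every collision $w'^s+w_*'^s\le(w+w_*)^s$. Moreover,
\[
(w+w_*)^{\gamma/2}\big((w+w_*)^s-w^s-w_*^s\big)\le C\,(w^sw_*+w\,w_*^s).
\]
By \eqref{eq:trace} and \eqref{eq:weak},
\[
\frac{\md}{\md t}\|f^n\|_{L^1_{2+\gamma}}\le C\,\|f_0\|_{L^1_2}\,\|f^n\|_{L^1_{2+\gamma}} .
\]
The solution of Theorem \ref{thm:exist} therefore has a locally bounded moment of order $2+\gamma$. It can be taken as $g$ in Theorem \ref{thm:unique}.
\end{proof}

\begin{remark}
For the three dimensional system of \cite{AGP}, the bound \eqref{eq:power} holds with $\gamma=\max\gamma_{ij}$. So Theorem \ref{thm:exist} applies to it when $\max\gamma_{ij}<2$, and Theorem \ref{thm:unique} applies in the whole range of that paper. Corollary \ref{cor:hom} needs no averaging lemma and no lower bound on the kernel. It does not contain the theorem of \cite{AGP}, which requires fewer moments and no entropy.
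\end{remark}

\section{Trend to equilibrium}\label{sec:relax}

\begin{theorem}\label{thm:relax}
Consider the Waldmann--Snider equation under (A1)--(A4), and let $f$ be any solution. Every sequence $t_n\to\infty$ has a subsequence along which
\[
\int_{\T\times\cP}|f(t_n)-f_\infty|\,\md x\,\md p\longrightarrow0,
\]
where $f_\infty$ is an equilibrium \eqref{eq:equil} independent of $x$. In particular, the distance in $L^1$ from $f(t)$ to the set of uniform equilibria tends to zero.

For the solutions of Theorem \ref{thm:exist}, $f_\infty$ has the same number, mass, momentum and conserved observables as $f_0$, and its energy is no larger.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:compact} to $f^n=f(t_n+\cdot)$, with $\vartheta_n=1$ and $R_n=\infty$. Let $\bar f$ be the limit. Since $\int_0^\infty\!\int D(f^n)\to0$, the function $\bar f(t,x,\cdot)$ is an equilibrium for almost every $(t,x)$. By Theorem \ref{thm:equil}, $Q(\bar f)=0$. Hence $\bar f(t,x,p)=\bar f(0,x-tv,p)$.

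\subsubsection*{The limit is uniform}
Fix a level $a$ with $\bar f_a\ne0$, and consider the moments
\[
\int\bar f_a\,\md v,\qquad\int v\tr\bar f_a\,\md v,\qquad\int|v|^2\tr\bar f_a\,\md v .
\]
As $t\to\infty$ they converge in $L^1(\T)$ to their space averages. For data with finitely many Fourier modes in $x$ this is the Riemann--Lebesgue lemma, and the general case follows by density. The averaged moments are those of a non-zero integrable function of $v$. So their density and temperature are positive.

For almost every $(t,x)$, the function $\bar f_a(t,x,\cdot)$ is a Maxwellian times a matrix. Where density and temperature are positive, such a function depends continuously in $L^1(\R^3)$ on the three moments. Choose times $s_k\to\infty$ at which $\bar f_a$ has this form and along which the moments converge for almost every $x$. Then $\bar f_a(s_k,x,\cdot)$ converges in $L^1(\R^3)$, for almost every $x$, to a function $f_{\infty,a}$ independent of $x$. The densities converge in $L^1(\T)$, so the convergence holds in $L^1(\T\times\R^3)$.

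Free transport is an isometry and leaves $f_{\infty,a}$ fixed. Thus $\|\bar f_a(t)-f_{\infty,a}\|_{L^1}$ is constant in time, and it must be zero. We conclude that $\bar f=f_\infty$ is a uniform equilibrium.

\subsubsection*{The convergence is strong}
Let $\mathcal K_k$ be the set of functions $g(p)\ge0$ with
\[
\int\big(\la p\ra^2|g|+\tr(g\log^+g)\big)\,\md p\le k .
\]
It is weakly relatively compact by Lemma \ref{lem:UI}. Choose fields $\psi_j$ with $\|\psi_j\|\le1$ that separate the points of $L^1(\cP)$, and put
\[
J(g)=D(g)+\sum_j2^{-j}\Big|\int\tr\psi_j(g-f_\infty)\,\md p\Big| .
\]
By Lemma \ref{lem:strong}, every sequence in $\mathcal K_k$ along which $J\to0$ converges strongly to $f_\infty$. So for all $k$ and $\eta>0$ there is $\delta>0$ such that
\[
g\in\mathcal K_k,\quad J(g)<\delta\quad\Longrightarrow\quad\|g-f_\infty\|_{L^1(\cP)}<\eta .
\]

By Proposition \ref{prop:compact}(ii), $J(f^n(t,x))\to0$ in $L^1((0,1)\times\T)$. Also $f^n(t,x)\in\mathcal K_k$ outside a set of measure $C_0/k$. Hence $\|f^n(t,x)-f_\infty\|_{L^1(\cP)}\to0$ in measure. By uniform integrability, $f^n\to f_\infty$ in $L^1((0,1)\times\T\times\cP)$. The maps $f^{n\sharp}$ are equicontinuous and $f_\infty^\sharp=f_\infty$. Therefore $f(t_n)=f^n(0)\to f_\infty$ in $L^1$.

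The last assertion follows from Theorem \ref{thm:exist}, the energy bound and Fatou's lemma.
\end{proof}

\appendix
\section{}\label{sec:app}

\begin{lemma}\label{lem:UI}
Assume (A1). The set of $f\ge0$ with $\mathcal N(f)\le C_0$ is weakly relatively compact in $L^1$. On this set the functions $|f|$ are uniformly integrable, and $\int_{p\notin\cP_S}|f|\to0$ uniformly as $S\to\infty$. The entropy $H$ is weakly sequentially lower semicontinuous on it. For every $f\ge0$ in $L^1_2$,
\[
\mathcal N(f)\le H(f)+2\|f\|_{L^1_2}+C .
\]
\end{lemma}

\begin{proof}
Split the eigenvalues of $f$ at a height $k>1$. For every measurable set $B$,
\[
\int_B|f|\le k\int_{B\cap\{e\le L\}}d_a\,\md x\,\md p+\frac{C_0}{\log k}+\frac{C_0}L .
\]
The measure $d_a\,\md x\,\md p$ is finite on $\{e\le L\}$. This gives uniform integrability and the statement on tails. The dimensions are bounded on $\cP_S$, so weak compactness follows from the Dunford--Pettis theorem.

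For $s\ge0$ and $\beta>0$ we have $s\log s+\beta e\,s+\mathrm e^{-\beta e}\ge0$. The case $\beta=1$ gives the bound on $\mathcal N$. The inequality also shows that $H(f)+\beta\int e|f|$ is, up to a finite constant, the integral of a non-negative convex function of $f$. It is therefore weakly lower semicontinuous. So $f^n\wto f$ implies $H(f)\le\liminf H(f^n)+\beta C_0$, and we let $\beta\to0$.
\end{proof}

For scalar functions $g,h$ on $\R^3$ and a bounded measurable kernel $b$, put
\[
\Gamma_b(g,h)(v)=\int_{\R^3\times\mathbb S^2}b(v,v_*,\sigma)\,g(v')h(v'_*)\,\md\sigma\,\md v_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]

\begin{theorem}[Results used from the literature]\label{thm:known}
\begin{enumerate}[\rm(a)]
\item {\rm(Lieb \cite{Lie}.)} For a matrix $T$ and $0<\theta<1$, the function $(A,B)\mapsto\tr(T^*A^\theta TB^{1-\theta})$ is jointly concave on pairs of non-negative matrices.
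\item {\rm(Velocity averaging \cite{GLPS,DL}.)} Let $u^n$ and $(\partial_t+v\cdot\nabla_x)u^n$ be weakly relatively compact in $L^1((0,t_0)\times\T\times\R^3)$ and supported in a fixed bounded set of velocities. Then $\int u^n\psi(v)\,\md v$ is relatively compact in $L^1((0,t_0)\times\T)$ for every $\psi\in L^\infty$.
\item {\rm(Characterization of Maxwellians \cite{Lio,BGP}.)} If $g\ge0$ has finite mass and energy and $g(v)g(v_*)=g(v')g(v'_*)$ almost everywhere, then $g$ is zero or a Maxwellian.
\item {\rm(Smoothing of the gain term \cite{Lio,BD}.)} If $g$ and $h$ are bounded by one and supported in a fixed ball, then $\Gamma_1(g,h)$ lies in a bounded subset of $H^1(\R^3)$.
\end{enumerate}
\end{theorem}

The last lemma is the compactness theorem of Lions \cite{Lio}. We include the reduction to (d) because our kernels are not rotation invariant.

\begin{lemma}\label{lem:gain}
If $g^n$ and $h^n$ are weakly relatively compact in $L^1(\R^3)$, then $\Gamma_b(g^n,h^n)$ is relatively compact in $L^1(\R^3)$.
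\end{lemma}

\begin{proof}
We have $\|\Gamma_b(g,h)\|_{L^1}\le4\pi\|b\|_\infty\|g\|_{L^1}\|h\|_{L^1}$. So we may assume that $g^n$ and $h^n$ are bounded by one and supported in a fixed ball. The collisions with $v'$ and $v'_*$ in this ball form a set of finite measure. The norm of $\Gamma_b(g^n,h^n)$ is at most the $L^1$ norm of $b$ on this set.

A collision with $v\neq v_*$ is determined by $(v,v',v'_*)$. Hence $b$ is a limit in that $L^1$ norm of finite sums of products $b_1(v)\,b_2(v')\,b_3(v'_*)$ with bounded factors. For one such product,
\[
\Gamma_b(g^n,h^n)=b_1\,\Gamma_1(b_2g^n,b_3h^n).
\]
The last factor is supported in a fixed ball. It is bounded in $H^1$ by Theorem \ref{thm:known}(d), and Rellich's theorem gives the result.
\end{proof}

\end{document}
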